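\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\He}{He}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
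\newtheorem{rem}{Remark}[section]

\title{Real Eigenvalues of Pseudo-Hermitian Random Matrices:\\
Exact Counting Law, Bulk Correlations and Integrable Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the statistics of the real eigenvalues of $N\times N$ Gaussian matrices that are self-adjoint for an indefinite Hermitian form of signature $(p,q)$. Numerical work has indicated that these matrices have about $\sqrt N$ real eigenvalues when $p=q$, with local statistics different from those of the real Ginibre ensemble.

We show that the number of real eigenvalues is distributed exactly as $p-q$ plus twice the number of points in a thinned complex Wishart spectrum. This gives its mean, variance and Gaussian fluctuations at strong and weak non-Hermiticity, and the decay rate of the probability that no eigenvalue is real. We then prove a decomposition structure for the Pfaffian correlation kernel, by a method that Byun and Noda used for asymmetric Wishart matrices. It yields the global density and all bulk correlation functions when $p-q=O(\sqrt N)$. The limits form an explicit one-parameter family of Pfaffian point processes, running from the balanced pseudo-Hermitian class to the sine process.
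\end{abstract}

\tableofcontents

\section{Introduction and main results}

Fix integers $p\ge q\ge1$, and put $N=p+q$ and $\nu=p-q$. Let $A$ and $B$ be GUE matrices of sizes $p$ and $q$, where the GUE has density proportional to $e^{-\Tr H^2/2}$. Let $W$ be a $p\times q$ matrix of independent standard complex Gaussians, so that $\E|W_{jk}|^2=1$. The three matrices are independent. The \emph{Gaussian pseudo-Hermitian matrix} with non-Hermiticity parameter $\gamma>0$ is
\begin{equation}\label{model}
X:=\begin{pmatrix}A&\gamma W\\-\gamma W^*&B\end{pmatrix}.
\end{equation}
It satisfies $X^*=\eta X\eta$, where $\eta=\operatorname{diag}(I_p,-I_q)$. For $\gamma=1$ it has the law of $\eta H$ with $H$ a GUE matrix, and it is the standard Gaussian ensemble of its symmetry class. The characteristic polynomial of $X$ is real. At least $\nu$ eigenvalues are real for algebraic reasons, and further real eigenvalues occur in pairs.

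For the real Ginibre ensemble, the real eigenvalues are well understood. Their mean number was found in \cite{EKS}, their variance and correlation functions in \cite{FN07,BS}, and the probability of their absence in \cite{KPTTZ}. Xiao, Kawabata, Luo, Ohtsuki and Shindou \cite{XKLOS} found numerically that this is one of five symmetry classes with about $\sqrt N$ real eigenvalues, each having its own level statistics. The class defined by pseudo-Hermiticity alone, called $\mathrm A+\eta$ there, is \eqref{model} with $p=q$ and $\gamma=1$. To our knowledge, its limiting level statistics have not been determined. For $\nu$ proportional to $N$, Feinberg and Riser \cite{FR} found by diagrammatic methods that the number of real eigenvalues is $\nu$ to leading order.

We solve the problem for this class, and obtain:
\begin{itemize}
\item \textbf{the law of the number of real eigenvalues} (Theorems~\ref{T:law} and~\ref{T:number});
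\item \textbf{their global density and all bulk correlation functions} (Theorem~\ref{T:bulk});
\item \textbf{a decomposition of their correlation kernel at finite $N$} (Theorem~\ref{T:dec}).
\end{itemize}

Write $\cN$ for the number of real eigenvalues of $X$. Let $u_1,\dots,u_q$ be the eigenvalues of the complex Wishart matrix $W^*W$. Their density on $(0,\infty)^q$ is proportional to
\begin{equation}\label{LUE}
\Delta(u)^2\prod_{j=1}^q u_j^\nu e^{-u_j},\qquad \Delta(u):=\prod_{j<k}(u_k-u_j).
\end{equation}
Throughout, $Z,Z_1,Z_2,\dots$ are standard real Gaussians, independent of each other and of everything else.

\begin{thm}[\textbf{Exact law of the number of real eigenvalues}]\label{T:law}
For all $p\ge q\ge1$ and $\gamma>0$,
\begin{equation}\label{gf}
\E\, z^{\cN}=z^\nu\,\E\prod_{j=1}^q\Big(\erf(\gamma\sqrt{u_j})+z^2\erfc(\gamma\sqrt{u_j})\Big).
\end{equation}
Equivalently, $\cN$ has the law of $\nu+2\,\#\{j:Z_j^2>2\gamma^2u_j\}$. Moreover, $(\cN-\nu)/2$ has the law of a sum of $q$ independent Bernoulli variables.
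\end{thm}

For $\alpha\ge0$ and $\varrho\in[0,1)$, put $x_\pm=1\pm\sqrt{1-\varrho^2}$ and define the measures
\[
d\sigma_\alpha(u):=\frac{\sqrt{2u-\alpha^2}}{2\pi u}\,du\quad\text{on }(\alpha^2/2,\infty),\qquad
dm_\varrho(x):=\frac{\sqrt{(x_+-x)(x-x_-)}}{2\pi x}\,dx\quad\text{on }(x_-,x_+).
\]

\begin{thm}[\textbf{Mean, fluctuations and minimal number}]\label{T:number}
The following hold, with limits taken as $N\to\infty$.
\begin{itemize}
\item[\textup{(i)}] \textup{\textbf{(Strong non-Hermiticity)}} If $\gamma$ is fixed and $\nu/\sqrt N\to\alpha\in[0,\infty)$, then
\begin{gather}
\frac{\E\cN}{\sqrt N}\to\alpha+2\int\erfc(\gamma\sqrt u)\,d\sigma_\alpha(u),\qquad
\frac{\Var\cN}{\sqrt N}\to4\int\erf(\gamma\sqrt u)\erfc(\gamma\sqrt u)\,d\sigma_\alpha(u),\label{meanvar}\\
\frac1{\sqrt N}\log\PP(\cN=\nu)\to\int\log\erf(\gamma\sqrt u)\,d\sigma_\alpha(u).\label{persist}
\end{gather}
\item[\textup{(ii)}] \textup{\textbf{(Weak non-Hermiticity)}} If $\gamma\sqrt N\to\omega\in(0,\infty)$ and $\nu/N\to\varrho\in[0,1)$, then
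\[
\frac{\E\cN}N\to\varrho+2\int\erfc(\omega\sqrt x)\,dm_\varrho(x),\qquad
\frac{\Var\cN}N\to4\int\erf(\omega\sqrt x)\erfc(\omega\sqrt x)\,dm_\varrho(x).
\]
\item[\textup{(iii)}] \textup{\textbf{(Large signature)}} If $\gamma\ge1$, then $\PP(\cN\ne\nu)\le\sqrt q\,e^{-\nu^2/(2N)}$ for all $p\ge q\ge 1$.
\end{itemize}
In cases \textup{(i)} and \textup{(ii)}, $(\cN-\E\cN)/\sqrt{\Var\cN}$ converges in law to a standard Gaussian.
\end{thm}

Part (iii) proves the prediction of \cite{FR} in a stronger form. As soon as $\nu^2\ge(1+\epsilon)N\log N$, there are \emph{exactly} $\nu$ real eigenvalues with probability tending to one.

We turn to the positions of the real eigenvalues, and denote their $k$-point correlation function by $\mathbf R_{N,k}$. Put
\begin{equation}\label{mu}
\mu(r):=\sgn(r)\sqrt{\frac\pi2}\,e^{r^2/2}\erfc\Big(\frac{|r|}{\sqrt2}\Big),\qquad
n_a(s):=\begin{cases}1,&0\le s<a,\\ \erfc(s/\sqrt2),&s\ge a.\end{cases}
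\end{equation}
For $a\ge0$, define
\begin{align}
S_a(r)&:=\frac1\pi\int_0^\infty n_a(s)\cos(sr)\,ds,\qquad
D_a(r):=-\frac1{\pi^2}\int_a^\infty e^{-s^2/2}\sin(sr)\,ds,\label{SaDa}\\
I_a(r)&:=\mu(r)+\int_0^\infty e^{s^2/2}\Big(n_a(s)\erf\Big(\frac s{\sqrt2}\Big)-\erfc\Big(\frac s{\sqrt2}\Big)\Big)\sin(sr)\,ds.\label{Ia}
\end{align}

\begin{thm}[\textbf{Bulk correlations and global density}]\label{T:bulk}
Let $\gamma=1$, and let $N\to\infty$ with $\nu/\sqrt N\to\alpha\in[0,\infty)$.
\begin{itemize}
\item[\textup{(i)}] Fix $\xi\in(-1,1)$ and put $a=\alpha/\sqrt{1-\xi^2}$. For every $k\ge1$, locally uniformly on $\R^k$,
\[
\mathbf R_{N,k}(\sqrt N\xi+t_1,\dots,\sqrt N\xi+t_k)\to
\Pf\left[\begin{pmatrix}D_a(t_j-t_l)&S_a(t_j-t_l)\\-S_a(t_j-t_l)&I_a(t_j-t_l)\end{pmatrix}\right]_{j,l=1}^k .
\]
The real eigenvalues of $X-\sqrt N\xi$ converge in law to the Pfaffian point process with these correlation functions.
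\item[\textup{(ii)}] The function $\xi\mapsto\mathbf R_{N,1}(\sqrt N\xi)$ converges in $L^1(\R)$ to
\[
\one_{(-1,1)}(\xi)\,\frac1\pi\,\E\Big|Z+\frac{\alpha}{\sqrt{1-\xi^2}}\Big| .
\]
\end{itemize}
\end{thm}

\begin{rem}[Balanced signature and the real Ginibre ensemble]
For $p=q$ and $\gamma=1$, the limiting density is uniform, and
\[
\E\cN\sim(2/\pi)^{3/2}\sqrt N,\qquad \Var\cN\sim2(\sqrt2-1)\,\E\cN .
\]
The normalised limiting pair correlation is $g(r)=1-(S_0(r)^2+D_0(r)I_0(r))/S_0(0)^2$. Integration by parts gives $D_0\sim-1/(\pi^2r)$, $S_0\sim\sqrt{2\pi}/(\pi r)^2$ and $I_0\sim4/(\pi r^3)$ as $r\to\infty$. Together with the expansion at $r=0$, this shows that
\[
g(r)\sim(\pi/2)^{3/2}|r|\quad(r\to0),\qquad g(r)-1\sim r^{-4}\quad(r\to\infty).
\]
For the real Ginibre ensemble, the ratio of variance to mean tends to $2-\sqrt2$ and the truncated correlations have Gaussian decay \cite{FN07,BS}. The two classes are therefore distinct, as observed in \cite{XKLOS}.
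\end{rem}

\begin{rem}[Crossover to the sine process]
As $a\to\infty$, we have $a^{-1}S_a(r/a)\to\sin r/(\pi r)$, while $\|D_a\|_\infty\|I_a\|_\infty=O(a^{-2})$. Each term of the Pfaffian contains equally many factors $D_a$ and $I_a$. After rescaling, the limit process thus tends to the determinantal sine process.
\end{rem}

\begin{rem}[Earlier work on the Wilson Dirac operator]
The closest earlier results come from lattice quantum chromodynamics, where $X/\gamma$ models the Wilson Dirac operator at lattice spacing $1/\gamma$. Kieburg, Verbaarschot and Zafeiropoulos \cite{KVZ12,KVZ13} derived the joint eigenvalue density. They computed the eigenvalue densities and the mean of $\cN$ in the regime where $\nu$ is fixed and $\gamma^2$ is of order $N$. Their subsequent limit of large lattice spacing formally anticipates the mean and the flat density in the case $\alpha=0$ above. Kieburg \cite{Ki} found Pfaffian formulas for the correlation functions, and Akemann and Nagao \cite{AN} solved the Hermitian version of the model.

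The joint law and the Pfaffian property (Proposition~\ref{P:joint} and Lemma~\ref{L:pf}) are thus not new. We prove them here in the form that we need, so that no step depends on a formal calculation.
\end{rem}

The proof of Theorem~\ref{T:bulk} uses the main idea of Byun and Noda \cite{BN}. They combined a differential identity of Christoffel--Darboux type with integration by parts against the weight. This turns the integral defining the real correlation kernel into a local term and a term of finite rank. Earlier decompositions of this type appear in \cite{AFNV,Wi,FN08}. In our model, the factor $\sgn(x-y)$ that couples two real eigenvalues is replaced by $\mu(x-y)$, which is not the inverse of a derivative. However, $\mu$ solves a first-order equation with a point source, and this is enough for the method to work. The outcome expresses the whole kernel through four explicit vector functions of one variable.

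Our results concern the Gaussian model. We do not treat non-Gaussian entries, the spectral edge, or the remaining three classes of \cite{XKLOS}.

\subsection*{Organisation of the paper}
Section~\ref{S:int} derives the joint law and proves the decomposition theorem. Section~\ref{S:pre} contains two asymptotic lemmas. Theorems~\ref{T:law} and~\ref{T:number} are deduced from the joint law in Section~\ref{S:num}, and Theorem~\ref{T:bulk} is deduced from the decomposition in Section~\ref{S:bulk}.

\section{Integrable structure of the model}\label{S:int}

Let $\varphi$ be the standard Gaussian density and $\He_k(x)=\E(x+iZ)^k$ the monic Hermite polynomials. Let $T_l$ and $U_l$ be the Chebyshev polynomials, with $U_{-1}=0$. For integers $m,n\ge0$, define
\begin{equation}\label{G}
G_{m,n}(\zeta):=\int_0^\infty R^{m+n+1}e^{-R^2/2}\,\frac{T_{|m-n|}(\zeta/R)}{\sqrt{\zeta^2-R^2}}\,dR,\qquad\im\zeta\ge0.
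\end{equation}
The square root is analytic in the upper half-plane, is asymptotic to $\zeta$ at infinity, and is extended to $\R$ by continuity. For real $x$, put
\begin{equation}\label{Psi}
\Psi_{m,n}(x):=\Big(-\frac1\pi\im G_{m,n}(x),\ -\E\re G_{m,n}(x+i|Z|)\Big)^{\sT}.
\end{equation}
With $\kappa:=2^{N-2}(p-1)!\,(q-1)!$, define the $2\times2$ matrix
\begin{equation}\label{F}
F(x,y):=\frac1{2\kappa}\Big(\Psi_{p,q-1}(x)\Psi_{p-1,q}(y)^\sT+\Psi_{p-1,q}(x)\Psi_{p,q-1}(y)^\sT-2\Psi_{p,q}(x)\Psi_{p-1,q-1}(y)^\sT\Big).
\end{equation}

\begin{thm}[\textbf{Decomposition of the kernel}]\label{T:dec}
Let $\gamma=1$. Then
\begin{equation}\label{pfk}
\mathbf R_{N,k}(x_1,\dots,x_k)=\Pf[K(x_j,x_l)]_{j,l=1}^k,\qquad
K(x,y)=\begin{pmatrix}D(x,y)&S(x,y)\\-S(y,x)&I(x,y)\end{pmatrix},
\end{equation}
where $D$ and $I$ are antisymmetric, and $D$, $S$ and $I(x,y)-\mu(x-y)$ are smooth. Furthermore,
\begin{align}
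(x-y+\partial_x)D(x,y)&=F_{11}(y,x),\label{decD}\\
(x-y)S(x,y)&=-\sqrt{2\pi}\,D(x,y)+F_{12}(x,y),\label{decS}\\
(x-y-\partial_x)I(x,y)&=\sqrt{2\pi}\,\big(S(x,y)+S(y,x)\big)+F_{22}(x,y),\qquad x\ne y.\label{decI}
\end{align}
\end{thm}

Since $D(y,y)=0$ and $I(y\pm0,y)=\pm\sqrt{\pi/2}$, these identities determine $K$ near any point of the diagonal from the values of $F$ near that point.

\subsection{The joint law of the eigenvalues}

Until Subsection~\ref{SS:orth}, $\gamma>0$ is arbitrary and $c:=1+\gamma^2$. Let $Y$ be the matrix \eqref{model} with $p=q=1$, and let $\lambda_1,\lambda_2$ be its eigenvalues. Define
\[
\langle f,h\rangle:=\E\,\frac{f(\lambda_1)h(\lambda_2)-f(\lambda_2)h(\lambda_1)}{\lambda_2-\lambda_1}.
\]
We write $\langle f,h\rangle_\R$ for the same expectation restricted to the event that $\lambda_1,\lambda_2$ are real.

More generally, let $(\lambda_{2j-1},\lambda_{2j})$, $1\le j\le q$, be the spectra of independent copies of $Y$. Let $\lambda_{2q+1},\dots,\lambda_N$ be further independent standard real Gaussians, and put
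\[
\cV:=\frac{\Delta(\lambda_1,\dots,\lambda_N)\,\Delta(\lambda_{2q+1},\dots,\lambda_N)}{\prod_{j=1}^q(\lambda_{2j}-\lambda_{2j-1})}.
\]
Write the second Vandermonde determinant in the Hermite basis. Expanding determinants gives de Bruijn's identity
\begin{equation}\label{dB}
\E\Big[\frac{\det[f_j(\lambda_k)]_{j,k=1}^N}{\Delta(\lambda)}\,\cV\Big]
=\pm\,q!\,\nu!\,\Pf\begin{pmatrix}[\langle f_j,f_k\rangle]&\Phi\\-\Phi^\sT&0\end{pmatrix},\qquad
\Phi_{jl}=\int f_j\He_l\varphi\,dx,
\end{equation}
where $0\le l<\nu$ and the sign depends only on $p$ and $q$.

\begin{prop}[\textbf{Joint law}; cf.\ \cite{KVZ13}]\label{P:joint}
We have $\E\cV\ne0$. For each bounded measurable symmetric function $\chi$,
\begin{equation}\label{joint}
\E\,\chi(\operatorname{spec}X)=\E[\chi(\lambda)\cV]/\E\cV.
\end{equation}
Moreover,
\begin{equation}\label{full}
\langle\He_j,\He_k\rangle=\im(i^{k-j})\int_0^\infty(cu)^{(j+k-1)/2}e^{-u}\,du.
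\end{equation}
\end{prop}

\begin{proof}
For $\mathbf k=(k_1,\dots,k_N)$ with $0\le k_1<\dots<k_N$, put
\[
h_{\mathbf k}:=\det[\He_{k_j}(\lambda_l)]/\Delta(\lambda),\qquad s_{\mathbf k}:=\det[\lambda_l^{k_j}]/\Delta(\lambda).
\]
Each family is a basis of the symmetric polynomials. We also view its members as polynomials in the entries of a matrix with spectrum $\lambda$.

Let $H$ be an independent $N\times N$ GUE matrix. If $M$ is Hermitian with distinct eigenvalues $m_j$, the eigenvalues of $M+H$ have density $\Delta(\lambda)\det[\varphi(\lambda_j-m_l)]/(N!\,\Delta(m))$; see \cite{Jo}. Since $\E\He_k(m+Z)=m^k$, Andr\'eief's identity gives $\E h_{\mathbf k}(M+H)=s_{\mathbf k}(M)$. Both sides are polynomials, so this holds for every complex matrix $M$.

Let $X_0=\sqrt c\left(\begin{smallmatrix}0&W\\-W^*&0\end{smallmatrix}\right)$. The centred Gaussian matrices $X$ and $X_0+H$ have the same moments $\E[X_{jk}X_{lm}]$, because $1-c=-\gamma^2$. Wick's formula therefore gives
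\begin{equation}\label{wick}
\E h_{\mathbf k}(X)=\E s_{\mathbf k}(X_0).
\end{equation}
The spectrum of $X_0$ consists of $\nu$ zeros and the points $z_{2j}=-z_{2j-1}=i\sqrt{cu_j}$. For $p=q=1$, \eqref{wick} is exactly \eqref{full}.

In general, the Schur polynomial $s_{\mathbf k}(X_0)$ vanishes unless $(k_1,\dots,k_\nu)=(0,\dots,\nu-1)$. In that case it equals $\det[z_l^{k_{\nu+j}}]/(\Delta(z)\prod_lz_l^\nu)$. The denominator is a constant multiple of $\Delta(u)^2\prod_ju_j^\nu(z_{2j}-z_{2j-1})$. Integrating against \eqref{LUE} and expanding the determinant, we get
\[
\E h_{\mathbf k}(X)=C\,\one\{(k_1,\dots,k_\nu)=(0,\dots,\nu-1)\}\,\Pf[\langle\He_{k_j},\He_{k_l}\rangle]_{j,l>\nu},
\]
with $C$ independent of $\mathbf k$. By Hermite orthogonality, \eqref{dB} gives the same expression for $\E[h_{\mathbf k}\cV]$, with a nonzero constant in place of $C$. Taking $h_{\mathbf k}=1$ shows that $\E\cV\neq0$. Hence \eqref{joint} holds for all symmetric polynomials $\chi$.

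To pass to measurable $\chi$, we use homogeneity. We identify a spectrum with the vector of real coefficients of its monic polynomial. The weight $\cV$ is a product of resultants, so it is a real homogeneous polynomial, of some degree $d$, in the underlying standard Gaussian coordinates. Add unused Gaussian coordinates so that the left side of \eqref{joint} has $d'$ of them and the right side has $d'-d$. In polar coordinates, the two sides become
\[
\int_0^\infty\rho^{d'-1}e^{-\rho^2/2}\int\chi(\rho\lambda)\,d\tau_j(\lambda)\,d\rho,\qquad j=1,2,
\]
where $\tau_1,\tau_2$ are finite signed measures of compact support. Homogeneous polynomials $\chi$ show that $\tau_1$ and $\tau_2$ have the same moments. By the Weierstrass theorem they are equal.
\end{proof}

\begin{lem}[\textbf{Real part of the skew product}]\label{L:real}
Put $\mu_\gamma(r):=\frac2c\sgn(r)\int_0^\infty e^{-|r|t-\gamma^2t^2/c}\,dt$, so that $\mu_1=\mu$. Then
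\begin{gather}
\langle f,h\rangle_\R=\iint(f\varphi)(x)\,\mu_\gamma(y-x)\,(h\varphi)(y)\,dx\,dy,\label{real1}\\
\langle\He_j,\He_k\rangle_\R=\im(i^{k-j})\int_0^\infty(cu)^{(j+k-1)/2}e^{-u}\erfc(\gamma\sqrt u)\,du.\label{real2}
\end{gather}
\end{lem}

\begin{proof}
The eigenvalues of $Y$ are $b\pm\sqrt{d^2-\gamma^2u}$. Here $b$ and $d$ are centred Gaussians of variance $1/2$, $u$ is standard exponential, and the three are independent. The density of $d^2-\gamma^2u$ at $t>0$ is $(\gamma\sqrt c)^{-1}e^{t/\gamma^2}\erfc(\sqrt{ct}/\gamma)$. A change of variables shows that real eigenvalues $x<y$ have density $(y-x)\varphi(x)\varphi(y)\mu_\gamma(y-x)$. This proves \eqref{real1}.

For a real polynomial $f$, write $\hat f(s):=\int f(x)\varphi(x)e^{isx}\,dx$. The Fourier transform of $\sgn(r)e^{-t|r|}$ gives
\[
\iint(f\varphi)(x)\sgn(y-x)e^{-t|y-x|}(h\varphi)(y)\,dx\,dy=\frac2\pi\int_0^\infty\frac s{s^2+t^2}\im\big(\overline{\hat f(s)}\,\hat h(s)\big)\,ds.
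\]
We integrate in $t$ using the classical formula
\begin{equation}\label{erfcint}
\int_0^\infty\frac{s\,e^{-\beta t^2}}{s^2+t^2}\,dt=\frac\pi2e^{\beta s^2}\erfc(\sqrt\beta\,s),\qquad s,\beta>0.
\end{equation}
Since $\widehat{\He_k}(s)=(is)^ke^{-s^2/2}$, the substitution $s^2=cu$ gives \eqref{real2}.
\end{proof}

\subsection{The Pfaffian kernel}

Let $\cP$ be the space of real polynomials, and $\cP_n$ the subspace of degree less than $n$. Put $E:=\cP_N\oplus\cP_\nu$, which has dimension $2p$. Let $v$ be a bounded measurable function on $\R$, extended by zero off $\R$. For $e=(f,g)$ and $\tilde e=(\tilde f,\tilde g)$ in $\cP\oplus\cP$, define the skew forms
\[
\Omega_v(e,\tilde e):=\langle(1+v)f,(1+v)\tilde f\rangle+\int(1+v)(f\tilde g-\tilde fg)\varphi\,dx,\qquad\Omega:=\Omega_0.
\]
By \eqref{dB} and \eqref{joint}, $\Omega$ is nondegenerate on $E$, and
\begin{equation}\label{genf}
\E\prod_{x\in\operatorname{spec}X\cap\R}(1+v(x))=\frac{\Pf(\Omega_v|_E)}{\Pf(\Omega|_E)}.
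\end{equation}
To $e=(f,g)$ we attach the smooth vector function
\begin{equation}\label{attach}
e(x)=\big(e^{(1)}(x),e^{(2)}(x)\big)^\sT,\qquad e^{(1)}:=f\varphi,\qquad e^{(2)}:=g-\mu_\gamma*(f\varphi).
\end{equation}
Choose a symplectic basis $a_j,b_j$ of $E$, with $\Omega(a_j,b_j)=1$. Put
\[
\Theta:=\sum_{j=1}^p(a_j\otimes b_j-b_j\otimes a_j),\qquad
\Theta(x,y):=\sum_{j=1}^p\big(a_j(x)b_j(y)^\sT-b_j(x)a_j(y)^\sT\big).
\]

\begin{lem}[cf.\ \cite{Ki}]\label{L:pf}
Formula \eqref{pfk} holds with $D=\Theta_{11}$, $S=\Theta_{12}$ and $I(x,y)=\Theta_{22}(x,y)+\mu_\gamma(x-y)$.
\end{lem}

\begin{proof}
This is the usual argument for Pfaffian ensembles \cite{BS}. Let $\ell_x^j$ be the linear form $e\mapsto e^{(j)}(x)$. By \eqref{real1},
\[
\Omega_v=\Omega+\int v(x)\,\ell_x^1\wedge\ell_x^2\,dx+\frac12\iint v(x)v(y)\mu_\gamma(y-x)\,\ell^1_x\wedge\ell^1_y\,dx\,dy.
\]
For linear forms $\ell_1,\dots,\ell_{2n}$ on $E$, the coefficient of $t_1\cdots t_n$ in $\Pf(\Omega+\sum_jt_j\ell_{2j-1}\wedge\ell_{2j})/\Pf\Omega$ is $\Pf[(\ell_j\otimes\ell_k)\Theta]$.

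Apply this to \eqref{genf} and extract the terms of degree $k$ in $v$. We find that $\mathbf R_{N,k}$ is a sum of such Pfaffians over the partial matchings of $x_1,\dots,x_k$. An unmatched point $x$ supplies the forms $\ell_x^1,\ell_x^2$. A matched pair $x,y$ supplies the forms $\ell_x^1,\ell_y^1$ and the factor $\mu_\gamma(y-x)$. This is also the expansion of $\Pf[K(x_j,x_l)]$ in the entries $\mu_\gamma(x_j-x_l)$, because pairing the second and fourth of four consecutive indices carries the sign $-1$.
\end{proof}

\subsection{Orthogonality relations}\label{SS:orth}

For the rest of this section, $\gamma=1$. Then \eqref{full} and \eqref{erfcint} read
\begin{equation}\label{fourier}
\langle f,h\rangle=\int_0^\infty\im\big(\overline{\hat f(s)}\,\hat h(s)\big)e^{s^2/2}\,ds,\qquad
\mu(r)=\E\re\frac1{r+i|Z|}.
\end{equation}

\begin{lem}\label{L:orth}
Let $m\ge n\ge0$, $L=m+n$ and $l=m-n$. There is an element $\psi_{m,n}=\psi_{n,m}=(f,g)$ of $\cP\oplus\cP$ whose vector function is $\Psi_{m,n}$, with the following properties.
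\begin{itemize}
\item[\textup{(a)}] $f$ is monic of degree $L$. If $l=0$, then $g=0$. Otherwise $g$ has degree $l-1$ and leading coefficient $-2^{m-1}n!$.
\item[\textup{(b)}] $\psi_{m,n}$ is $\Omega$-orthogonal to $\cP_{L+1}\oplus\cP_l$, and
\[
\Omega\big(\psi_{m,n},(x^{L+1},0)\big)=2^Lm!\,n!,\qquad\Omega\big(\psi_{m,n},(0,x^l)\big)=2^nm!.
\]
\end{itemize}
\end{lem}

\begin{proof}
Define
\begin{equation}\label{fQg}
f(x):=\E(x+iZ)^m(x-iZ)^n,\quad Q(\zeta):=\int_0^\infty R^Le^{-R^2/2}U_{l-1}(\zeta/R)\,dR,\quad g(x):=-\E Q(x+iZ).
\end{equation}
Part (a) follows from $\int_0^\infty R^{2n+1}e^{-R^2/2}dR=2^nn!$. Polar coordinates for $x+iZ$ give
\begin{equation}\label{polar}
\int h f\varphi\,dx=\int_0^\infty R^{L+1}e^{-R^2/2}\,\frac1\pi\int_0^\pi h(R\cos\vartheta)\cos(l\vartheta)\,d\vartheta\,dR.
\end{equation}
This vanishes for $h\in\cP_l$ and equals $2^nm!$ for $h=x^l$, which proves the claims about the second summand.

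Next, for $w\notin[-1,1]$ we have
\[
\frac1\pi\int_0^\pi\frac{\cos(l\vartheta)}{w-\cos\vartheta}\,d\vartheta=\frac{T_l(w)}{\sqrt{w^2-1}}-U_{l-1}(w).
\]
With $G=G_{m,n}$, \eqref{polar} therefore gives
\begin{equation}\label{cauchy}
\int\frac{f(y)\varphi(y)}{\zeta-y}\,dy=G(\zeta)-Q(\zeta),\qquad\im\zeta>0.
\end{equation}
We may let $\zeta\to x\in\R$ vertically by dominated convergence, since $|\zeta^2-R^2|\ge|x^2-R^2|$. The imaginary part gives $f\varphi=-\im G/\pi$. By \eqref{fourier} and \eqref{cauchy}, we also have $(g-\mu*(f\varphi))(x)=-\E\re G(x+i|Z|)$. Thus the vector function of $(f,g)$ is $\Psi_{m,n}$.

The real part of the boundary value of \eqref{cauchy} is the smooth function
\[
\re G(x)-Q(x)=\int_0^\infty\im\big(\overline{\hat f(s)}\,e^{isx}\big)\,ds.
\]
By \eqref{fourier}, its $k$-th derivative at $0$ is $\langle f,\He_k\rangle$. Since $\int g\He_k\varphi\,dx=-Q^{(k)}(0)$, we obtain
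\[
\Omega\big(\psi_{m,n},(\He_k,0)\big)=(\re G)^{(k)}(0).
\]
For $x>0$, only $R<x$ contributes to $\re G(x)$. The substitution $R=x\sqrt{1-t^2}$ gives, as $x\downarrow0$,
\[
\re G(x)\sim\frac{x^{L+1}}2\int_{-1}^1(1+t)^m(1-t)^n\,dt=\frac{2^Lm!\,n!}{(L+1)!}\,x^{L+1}.
\]
This proves the remaining claims.
\end{proof}

\subsection{Integration by parts; Proof of Theorem~\ref{T:dec}}

For $e=(f,g)$, put $\iota(e):=\int f\varphi\,dx$. Define two operators on $\cP\oplus\cP$ by
\[
\sD e:=(f'-xf,\ g'),\qquad\sM e:=\big(\tfrac12(xf+f'),\ xg-\tfrac12g'-\iota(e)\big).
\]

\begin{lem}\label{L:ibp}
The vector function of $\sD e$ is the derivative of that of $e$, and
\begin{equation}\label{Mact}
(\sM e)^{(1)}=(x+\tfrac12\partial_x)e^{(1)},\qquad(\sM e)^{(2)}=(x-\tfrac12\partial_x)e^{(2)}-\sqrt{2\pi}\,e^{(1)}.
\end{equation}
Moreover,
\begin{equation}\label{adj}
\Omega(\sD e,\tilde e)+\Omega(e,\sD\tilde e)=0,\qquad\Omega(\sM e,\tilde e)-\Omega(e,\sM\tilde e)=\iota(e)\iota(\tilde e).
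\end{equation}
\end{lem}

\begin{proof}
The claims about $\sD$ and the first part of \eqref{Mact} are immediate from \eqref{attach} and \eqref{fourier}. The weight satisfies
\begin{equation}\label{muode}
\mu'(r)=r\mu(r)-1+\sqrt{2\pi}\,\delta(r)
\end{equation}
in the sense of distributions. Integrating by parts against it, we obtain
\[
\mu*\big((x+\tfrac12\partial_x)e^{(1)}\big)=(x-\tfrac12\partial_x)(\mu*e^{(1)})-\iota(e)+\sqrt{2\pi}\,e^{(1)}.
\]
This is the second part of \eqref{Mact}.

The map $f\mapsto\frac12(xf+f')$ acts on $e^{s^2/4}\hat f(s)$ as $-i\partial_s$. By \eqref{fourier}, the skew product $\langle\cdot,\cdot\rangle$ thus contributes to the second expression in \eqref{adj} only a boundary term at $s=0$, equal to $-\iota(e)\iota(\tilde e)$. In the remaining integrals, $x+\frac12\partial_x$ and $x-\frac12\partial_x$ are adjoint. These integrals therefore contribute $2\iota(e)\iota(\tilde e)$.
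\end{proof}

The next lemma is the identity of Christoffel--Darboux type. We abbreviate $e_{jk}:=\psi_{p-j,q-k}$ for $j,k\in\{0,1\}$, and put $\one:=(0,1)$.

\begin{lem}\label{L:CD}
We have
\begin{align}
(\sD\otimes1+1\otimes\sD)\Theta&=\frac1\kappa\,(e_{00}\otimes e_{11}-e_{11}\otimes e_{00}),\label{CD1}\\
(\sM\otimes1-1\otimes\sM)\Theta&=\frac1{2\kappa}\,(e_{01}\otimes e_{10}+e_{10}\otimes e_{01}-e_{00}\otimes e_{11}-e_{11}\otimes e_{00})-\one\otimes\one.\label{CD2}
\end{align}
\end{lem}

\begin{proof}
Identify a tensor $a\otimes b$, where $b\in E$, with the map $e\mapsto\Omega(e,b)a$ on $E$. This identification is injective. Under it, $\Theta$ is the identity, and $(\mathsf A\otimes1)\Theta$ is $\mathsf A|_E$ for any operator $\mathsf A$.

Let $\Pi$ be the $\Omega$-orthogonal projection onto $E$. Let $\Xi_{\mathsf A}$ be the tensor of $(1-\Pi)\mathsf A|_E$, and let $\Xi_{\mathsf A}^*$ be obtained from it by exchanging the two factors. Since $\Theta$ is antisymmetric,
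\[
(\mathsf A\otimes1)\Theta=(\Pi\mathsf A\otimes1)\Theta+\Xi_{\mathsf A},\qquad(1\otimes\mathsf A)\Theta=(1\otimes\Pi\mathsf A)\Theta-\Xi_{\mathsf A}^*.
\]
Let $w\in E$ be defined by $\Omega(w,\cdot)=\iota$ on $E$. By \eqref{adj}, $(1\otimes\Pi\sD)\Theta$ is the map $-\Pi\sD$, and $(1\otimes\Pi\sM)\Theta$ is the map $e\mapsto\Pi\sM e-\iota(e)w$. The left sides of \eqref{CD1} and \eqref{CD2} are therefore
\begin{equation}\label{reduce}
\Xi_\sD-\Xi_\sD^*\qquad\text{and}\qquad\Xi_\sM+\Xi_\sM^*-w\otimes w.
\end{equation}

For $e=(f,g)\in E$, let $\theta_1(e)$ be the coefficient of $x^{N-1}$ in $f$. By Lemma~\ref{L:orth}, $e_{00}$ and $e_{01}$ are orthogonal to $E$, while $e_{11}\in E$ and $\Omega(e,e_{11})=-\kappa\theta_1(e)$. Since $\sD e+\theta_1(e)e_{00}\in E$, we get $\Xi_\sD=\kappa^{-1}e_{00}\otimes e_{11}$. This proves \eqref{CD1}.

Suppose that $\nu\ge1$. Then $w=-\one$. Let $\theta_2(e)$ be the coefficient of $x^{\nu-1}$ in $g$. Lemma~\ref{L:orth} gives $e_{10}\in E$ and
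\[
\Omega(e,e_{10})=-2^q(p-1)!\,\theta_2(e),\qquad
(1-\Pi)\sM e=\frac{\theta_1(e)}2e_{00}-\frac{\theta_2(e)}{2^{p-1}(q-1)!}e_{01}.
\]
Hence $\Xi_\sM=(2\kappa)^{-1}(e_{01}\otimes e_{10}-e_{00}\otimes e_{11})$, and \eqref{CD2} follows.

Suppose that $\nu=0$. Then $w+\one$ is orthogonal to $E$ and has second component $1$. Lemma~\ref{L:orth} shows that $e_{01}=e_{10}=-\sqrt\kappa\,(w+\one)$. Now $(1-\Pi)\sM e=\frac12\theta_1(e)e_{00}-\iota(e)(w+\one)$, so that
\[
\Xi_\sM=(w+\one)\otimes w-(2\kappa)^{-1}e_{00}\otimes e_{11}.
\]
Insert this in \eqref{reduce} and use
\[
(w+\one)\otimes w+w\otimes(w+\one)-w\otimes w=(w+\one)\otimes(w+\one)-\one\otimes\one.
\]
This gives \eqref{CD2} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dec}]
By Lemma~\ref{L:pf}, only \eqref{decD}--\eqref{decI} remain. Subtract half of \eqref{CD1} from \eqref{CD2} and pass to vector functions. The right side becomes $F(x,y)-\operatorname{diag}(0,1)$. By Lemma~\ref{L:ibp}, the $(1,1)$, $(1,2)$ and $(2,2)$ entries of the left side are
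\[
(x-y-\partial_y)D,\qquad(x-y)S+\sqrt{2\pi}\,D,\qquad(x-y-\partial_x)\Theta_{22}-\sqrt{2\pi}\,\big(S(x,y)+S(y,x)\big).
\]
The first gives \eqref{decD} after exchanging $x$ and $y$. The second gives \eqref{decS}. The third gives \eqref{decI}, because $(r-\partial_r)\mu(r)=1$ for $r\ne0$.
\end{proof}

\section{Preliminary asymptotic analysis}\label{S:pre}

\subsection{Small eigenvalues of the complex Wishart matrix}

The process \eqref{LUE} is determinantal. Its kernel is the orthogonal projection $P$ of $L^2(0,\infty)$ onto $u^{\nu/2}e^{-u/2}\cP_q$. For a bounded function $f$, the linear statistic $\Sigma(f):=\sum_jf(u_j)$ therefore satisfies
\begin{equation}\label{varP}
\Var\Sigma(f)=\|(1-P)fP\|_{\rm HS}^2\le\E\Sigma(f^2).
\end{equation}

\begin{lem}\label{L:wishart}
For all $t>0$, we have $\E\#\{j:u_j\le t\}\le2\sqrt{qt}$. Suppose that $\nu/\sqrt N\to\alpha<\infty$, and let $f$ be continuous on $[0,\infty)$ with $uf(u)\to0$ at infinity. Then
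\[
\E\Sigma(f)=\sqrt N\int f\,d\sigma_\alpha+o(\sqrt N),\qquad\Var\Sigma(f)=o(\sqrt N).
\]
\end{lem}

\begin{proof}
Put $V=V_t:=\sum_j(u_j+t)^{-1}$. Integration by parts in \eqref{LUE} along the vector field $u/(u+t)$ gives the loop equation
\[
\E\big[(tV^2+(\nu+t)V-q)\,\chi\big]=-\E\sum_j\frac{u_j}{u_j+t}\,\partial_j\chi
\]
for smooth $\chi$ that is bounded together with its gradient. The choice $\chi=1$ gives $\E V\le\sqrt{q/t}$. This proves the first claim, since $\#\{u_j\le t\}\le2tV$.

Now take $\chi=V-\E V$. The right side is at most $\E V/t$. The left side is at least $t\,\E V\,\Var V$, because $\operatorname{Cov}(V^2,V)=\E[(V-\E V)^2(V+\E V)]$. Thus $\Var V\le t^{-2}$. Returning to $\chi=1$ and using $q/N\to1/2$, we find
\[
\frac{\E V_t}{\sqrt N}\to\frac1{\alpha+\sqrt{\alpha^2+2t}}=\int\frac{d\sigma_\alpha(u)}{u+t},
\]
where the last equality is Stieltjes inversion. The lemma follows for linear combinations $f_0$ of the functions $(u+t)^{-1}$.

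The closed span of the functions $(1+u)/(u+t)$ in $C[0,\infty]$ contains their $t$-derivatives at $t=1$, hence all polynomials in $(1+u)^{-1}$. So for each $\delta>0$ there is $f_0$ with $|f-f_0|\le\delta/(1+u)$. By \eqref{varP} and $\E V_1\le\sqrt q$, the statistic $\Sigma(f-f_0)$ has mean at most $\delta\sqrt q$ in modulus and variance at most $\delta^2\sqrt q$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{Bulk asymptotics of the functions $\Psi_{m,n}$}

Put $M_L:=\int_0^\infty R^{L+1}e^{-R^2/2}\,dR=2^{L/2}\Gamma(L/2+1)$.

\begin{lem}[\textbf{Oscillatory regime}]\label{L:PR}
Fix $\xi=\cos\theta$ with $0<\theta<\pi$. Let $L=m+n\to\infty$ and $(m-n)/\sqrt L\to\alpha\in[0,\infty)$. Put $a=\alpha/\sin\theta$ and
\[
\mathbf v(b):=\Big(\frac{\cos b}\pi,\ -e^{a^2/2}\erf\Big(\frac a{\sqrt2}\Big)\sin b\Big)^\sT.
\]
Then, uniformly for bounded $t$,
\[
\Psi_{m,n}(\sqrt L\,\xi+t)=\frac{M_L\,e^{-a^2\xi^2/4}}{\sqrt L\,\sin\theta}\Big(\mathbf v\big((m-n)\theta-at\big)+o(1)\Big).
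\]
In the same range, the first two derivatives of the first component of $\Psi_{m,n}$ are $O(M_L/\sqrt L)$.
\end{lem}

\begin{proof}
Write $l=|m-n|$, $x=\sqrt L\xi+t$ and $\zeta=x+is$, where $s$ is either $0$ or $|Z|$. By \eqref{G},
\[
M_L^{-1}\,\E G_{m,n}(\zeta)=\E\frac{T_l(\zeta/R)}{\sqrt{\zeta^2-R^2}},
\]
where $R$ is an independent $\chi$ variable with $L+2$ degrees of freedom. The variable $\rho:=R-\sqrt L$ has bounded second moment and converges in law to a centred Gaussian of variance $1/2$. We couple these variables so that the convergence is almost sure.

Fix a small $\delta>0$. Let $\mathcal A$ be the event that $|\rho|\le\delta\sqrt L$ and $s\le\delta\sqrt L$. Its complement has probability at most $e^{-c_0L}$, for some $c_0>0$ and large $L$. We have $|T_l(w)|\le(1+2|w|)^l$ and $|\zeta^2-R^2|\ge|x^2-R^2|$. By H\"older's inequality, the complement contributes at most
\[
\PP(\mathcal A^c)^{1/6}\,\big(\E(1+2|\zeta|/R)^{6l}\big)^{1/6}\,\big(\E|x^2-R^2|^{-3/4}\big)^{2/3}.
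\]
The middle factor is $e^{O(\sqrt L)}$, since $\E|\zeta|^k\le(C\sqrt L)^k$ and $\E R^{-k}\le(C/\sqrt L)^k$ for $k\le L/2$. The last factor is bounded, since the density of $R^2$ is bounded. The contribution is thus exponentially small.

On $\mathcal A$, the point $\zeta/R$ lies in a small disc about $\xi$. Write $\zeta=R\cos\vartheta$ with $\vartheta$ near $\theta$. Then
\[
\frac{T_l(\zeta/R)}{\sqrt{\zeta^2-R^2}}=\frac{\cos((m-n)\vartheta)}{iR\sin\vartheta},\qquad|\im\vartheta|\le\frac{Cs}{\sqrt L}.
\]
So the integrand is at most $Ce^{Cs}/\sqrt L$ in modulus. Taylor's formula gives, almost surely and uniformly in $t$,
\[
(m-n)\vartheta=b-ias+a\xi\rho+o(1),\qquad b:=(m-n)\theta-at.
\]
By dominated convergence,
\[
\E G_{m,n}(\zeta)=\frac{M_L\,e^{-a^2\xi^2/4}}{i\sqrt L\,\sin\theta}\big(\E\cos(b-ias)+o(1)\big).
\]
The first claim follows from \eqref{Psi} and $\E\sinh(a|Z|)=e^{a^2/2}\erf(a/\sqrt2)$.

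By \eqref{fQg}, the first component of $\Psi_{m,n}(x)$ is $\frac1{2\pi}\int_\R z^m\bar z^ne^{-|z|^2/2}\,dy$, where $z=x+iy$. One and two $x$-derivatives multiply the integrand by $\Lambda$ and $\Lambda^2+\partial_x\Lambda$ respectively, where
\[
\Lambda=x\Big(\frac L{|z|^2}-1\Big)-\frac{i(m-n)y}{|z|^2},\qquad|\partial_x\Lambda|\le\frac L{|z|^2}+1.
\]
Substituting $R=|z|$ bounds both derivatives by $CM_L\,\E[\mathcal B\,|R^2-x^2|^{-1/2}]$, where
\[
\mathcal B:=\big(|x|\,|L/R^2-1|+l/R\big)^2+L/R^2+1.
\]
On $\mathcal A$, we have $\mathcal B\le C(1+\rho^2)$ and $|R^2-x^2|\ge L/C$. The complement is again negligible by H\"older's inequality. This proves the second claim.
\end{proof}

\section{Proofs of Theorems~\ref{T:law} and~\ref{T:number}}\label{S:num}

In this section, $\varepsilon(u):=\erfc(\gamma\sqrt u)$.

\subsection{The exact law; Proof of Theorem~\ref{T:law}}

Take $v=z-1$ on $\R$ in \eqref{genf}, and use Hermite bases in both summands of $E$. The second summand pairs only with $\He_0,\dots,\He_{\nu-1}$ and contributes the factor $z^\nu$. Up to a constant independent of $z$, we obtain
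\[
\E z^\cN\propto z^\nu\,\Pf\big[\langle\He_j,\He_k\rangle+(z^2-1)\langle\He_j,\He_k\rangle_\R\big]_{\nu\le j,k<N}.
\]
By \eqref{full} and \eqref{real2}, the entries with $j-k$ even vanish. Up to sign, the Pfaffian is thus the determinant of the block with $j=\nu+2m$ and $k=\nu+2n+1$. Removing the factors $(-1)^{m+n}c^{\nu+m+n}$ gives
\[
\E z^\cN\propto z^\nu\det\Big[\int_0^\infty u^{\nu+m+n}e^{-u}\big(1+(z^2-1)\varepsilon(u)\big)\,du\Big]_{m,n=0}^{q-1}.
\]
Andr\'eief's identity and normalisation at $z=1$ yield \eqref{gf}.

In an orthonormal basis, the normalised determinant is $\det(1+(z^2-1)P\varepsilon P)$. The operator $P\varepsilon P$ has rank at most $q$ and spectrum in $[0,1]$. Its eigenvalues are the parameters of the required Bernoulli variables. \qed

\subsection{Asymptotics of the number; Proof of Theorem~\ref{T:number}}

Conditioning on the $u_j$ in Theorem~\ref{T:law} gives
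\[
\E\cN=\nu+2\,\E\Sigma(\varepsilon),\qquad\Var\cN=4\,\E\Sigma(\varepsilon-\varepsilon^2)+4\Var\Sigma(\varepsilon).
\]
In case (i), Lemma~\ref{L:wishart} now proves \eqref{meanvar}.

In case (ii), the Marchenko--Pastur law \cite{MP} states that $N^{-1}\E\sum_j\delta_{u_j/N}\to m_\varrho$ weakly. This gives the limits of both expectations. The map from $W$ to its vector of singular values is $1$-Lipschitz for the Hilbert--Schmidt norm. So $\Sigma(\varepsilon)$ is a $2\gamma\sqrt{q/\pi}$-Lipschitz function of $W$, and the Gaussian Poincar\'e inequality gives $\Var\Sigma(\varepsilon)=O(1)$. This proves (ii).

In both cases $\Var\cN\to\infty$. The central limit theorem follows from Lindeberg's theorem for the Bernoulli sum.

\medskip

Next we prove \eqref{persist}. Put $f=\log(1-\varepsilon)$ and $f_M=\max(f,-M)$ for $M\ge1$. By \eqref{gf} and Jensen's inequality,
\begin{equation}\label{sandwich}
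\E\Sigma(f)\le\log\PP(\cN=\nu)\le\log\E e^{\Sigma(f_M)}.
\end{equation}
If $f(u)<-s\le-1$, then $\sqrt u\le Ce^{-s}$. The first claim of Lemma~\ref{L:wishart} therefore gives
\[
0\le\E\Sigma(f_M-f)=\int_M^\infty\E\#\{j:f(u_j)<-s\}\,ds\le C\sqrt N\,e^{-M}.
\]

For the right side of \eqref{sandwich}, we bound the Laplace transform by the variance, in the spirit of \cite{BD}. For $t\in[0,1]$, the law tilted by $e^{t\Sigma(f_M)}$ is determinantal. Its kernel $P_t$ is the orthogonal projection onto the range of $hP$, where $h=e^{tf_M/2}$. Since $P_t=hPh^{-1}P_t$ and $(1-P_t)hP=0$,
\[
(1-P_t)f_MP_t=(1-P_t)\,h\,(1-P)f_MP\,h^{-1}P_t.
\]
By \eqref{varP}, the tilted variance of $\Sigma(f_M)$ is at most $e^M\Var\Sigma(f_M)$. Taylor's formula in $t$ and Lemma~\ref{L:wishart} give
\[
\log\E e^{\Sigma(f_M)}=\E\Sigma(f_M)+o(\sqrt N)=\sqrt N\int f_M\,d\sigma_\alpha+o(\sqrt N).
\]
Divide \eqref{sandwich} by $\sqrt N$, and let $N\to\infty$ and then $M\to\infty$. This proves \eqref{persist}.

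\medskip

Finally, let $\gamma\ge1$. Then $\PP(\cN\ne\nu)\le\E\Sigma(\varepsilon)\le\E\Sigma(e^{-u})$. The generating function of the Laguerre polynomials gives
\[
\sum_{j,k\ge0}s^jt^k\int_0^\infty u^\nu e^{-2u}L_j^{(\nu)}(u)L_k^{(\nu)}(u)\,du=\frac{\nu!}{(2-s-t)^{\nu+1}}.
\]
Extract the coefficient of $s^jt^j$ and divide by the squared norm $(j+\nu)!/j!$. We obtain
\[
\E\Sigma(e^{-u})=\frac12\sum_{j=0}^{q-1}\binom{2j+\nu}j2^{-2j-\nu}.
\]
The sum is the expected number of visits to $\nu$ by a simple random walk up to time $N-2$. By Hoeffding's maximal inequality, the walk reaches $\nu$ by then with probability at most $e^{-\nu^2/(2N)}$. Given that it does, the expected number of visits is at most $\sum_{j<q}\binom{2j}j4^{-j}\le2\sqrt q$. This proves (iii). \qed

\section{Proof of Theorem~\ref{T:bulk}}\label{S:bulk}

We first find the limit of the finite-rank term $F$, and then solve the equations of Theorem~\ref{T:dec}. The global density follows by comparing total masses. We keep the notation of Lemma~\ref{L:PR} and write
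\[
x=\sqrt N\xi+t,\qquad y=\sqrt N\xi+t',\qquad r=t-t'.
\]
All estimates below are uniform for bounded $t$ and $t'$.

\subsection{The finite-rank term}

\begin{lem}\label{L:Flim}
As $N\to\infty$,
\[
F_{11}\to-\frac{e^{-a^2/2}}{\pi^2}\cos(ar),\qquad
F_{12}\to\frac1\pi\erf\Big(\frac a{\sqrt2}\Big)\sin(ar),\qquad
F_{22}\to-e^{a^2/2}\erf\Big(\frac a{\sqrt2}\Big)^2\cos(ar),
\]
where $F=F(x,y)$. The derivatives $\partial_x[F_{11}(y,x)]$ and $\partial_x^2F_{12}(x,y)$ remain bounded.
\end{lem}

\begin{proof}
By Stirling's formula, $(p-1)!\,(q-1)!\sim\Gamma(N/2)^2e^{\alpha^2/2}$. Hence
\[
M_{N-1}^2\sim M_NM_{N-2}\sim\kappa Ne^{-\alpha^2/2}.
\]
Apply Lemma~\ref{L:PR} to the four functions in \eqref{F}. Replacing $\sqrt N$ by $\sqrt{N-1}$ or $\sqrt{N-2}$ changes $t$ and $t'$ only by $o(1)$. Put $b=\nu\theta-at$ and $\tilde b=\nu\theta-at'$. Since $\alpha^2+a^2\xi^2=a^2$, we obtain
\[
F(x,y)=\frac{e^{-a^2/2}}{2\sin^2\theta}\Big(\mathbf v(b+\theta)\mathbf v(\tilde b-\theta)^\sT+\mathbf v(b-\theta)\mathbf v(\tilde b+\theta)^\sT-2\mathbf v(b)\mathbf v(\tilde b)^\sT\Big)+o(1).
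\]
Now $\mathbf v(b\pm\theta)=\mathbf v(b)\cos\theta\pm\mathbf v'(b)\sin\theta$. Therefore
\[
F(x,y)=-e^{-a^2/2}\big(\mathbf v(b)\mathbf v(\tilde b)^\sT+\mathbf v'(b)\mathbf v'(\tilde b)^\sT\big)+o(1).
\]
The main term depends only on $\tilde b-b=ar$, and its entries are as stated. The bounds on the derivatives follow from the last claim of Lemma~\ref{L:PR}.
\end{proof}

\subsection{Local correlations; Proof of part (i)}

Integration by parts in \eqref{SaDa} gives
\begin{equation}\label{limDS}
(r+\partial_r)D_a=-\frac{e^{-a^2/2}}{\pi^2}\cos(ar),\qquad
rS_a=-\sqrt{2\pi}\,D_a+\frac1\pi\erf\Big(\frac a{\sqrt2}\Big)\sin(ar).
\end{equation}
Write \eqref{Ia} as $I_a(r)=\mu(r)+\int_0^\infty w(s)\sin(sr)\,ds$. The function $w$ has Gaussian decay, and $w(0)=-1$. It jumps by $-e^{a^2/2}\erf(a/\sqrt2)^2$ at $s=a$. Elsewhere it satisfies $w'-sw=2\sqrt{2/\pi}\,n_a$. Integration by parts and \eqref{muode} thus give
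\begin{equation}\label{limI}
(r-\partial_r)I_a=2\sqrt{2\pi}\,S_a-e^{a^2/2}\erf\Big(\frac a{\sqrt2}\Big)^2\cos(ar),\qquad r\ne0.
\end{equation}

By Lemma~\ref{L:Flim}, the right side of the linear equation \eqref{decD} converges to that of the first equation in \eqref{limDS}. Both solutions vanish at $r=0$. Hence $D(x,y)\to D_a(r)$ locally uniformly. Differentiating \eqref{decD} also shows that $\partial_x^2D$ is bounded.

By \eqref{decS} and \eqref{limDS}, $S(x,y)\to S_a(r)$ locally uniformly away from $r=0$. The right side of \eqref{decS} vanishes at $x=y$ and has a bounded second derivative in $x$. Thus $S$ is Lipschitz in $x$, uniformly in $N$, and the convergence extends across $r=0$.

On each side of $r=0$, the equations \eqref{decI} and \eqref{limI} have the same initial value $\pm\sqrt{\pi/2}$, and their right sides differ by $o(1)$. Hence $I(x,y)\to I_a(r)$ locally uniformly; both functions vanish at $r=0$. By \eqref{pfk}, all correlation functions converge as claimed.

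On a bounded window, Hadamard's inequality bounds the $k$-point functions by $C^kk^{k/2}$, uniformly in $N$. For a bounded function $v$ of compact support, the series
\[
\sum_{k\ge0}\frac1{k!}\int_{\R^k}\prod_{j=1}^kv(t_j)\ \mathbf R_{N,k}(\sqrt N\xi+t_1,\dots,\sqrt N\xi+t_k)\,dt
\]
therefore converges to the series of the limits. The point processes are tight by the bound for $k=1$, and these series include their Laplace functionals. This proves convergence in law. The bound on the factorial moments identifies the correlation functions of the limit. \qed

\subsection{Global density; Proof of part (ii)}

Put $\rho_N(\xi):=\mathbf R_{N,1}(\sqrt N\xi)$ and $a(\xi):=\alpha/\sqrt{1-\xi^2}$. By part (i), $\rho_N$ converges pointwise on $(-1,1)$ to
\[
\rho(\xi):=S_{a(\xi)}(0)=\frac1\pi\Big(a(\xi)+\int_{a(\xi)}^\infty\erfc\Big(\frac s{\sqrt2}\Big)ds\Big)=\frac1\pi\,\E|Z+a(\xi)|.
\]
Extend $\rho$ by zero. By Fubini's theorem and the substitution $u=s^2/2$,
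\[
\int\rho\,d\xi=\alpha+\frac2\pi\int_\alpha^\infty\erfc\Big(\frac s{\sqrt2}\Big)\sqrt{1-\frac{\alpha^2}{s^2}}\,ds
=\alpha+2\int\erfc(\sqrt u)\,d\sigma_\alpha(u).
\]
By \eqref{meanvar}, this is the limit of $\int\rho_N\,d\xi=\E\cN/\sqrt N$. Since $\rho_N\ge0$, dominated convergence gives $\int(\rho-\rho_N)_+\,d\xi\to0$. Consequently,
\[
\|\rho_N-\rho\|_{L^1}=2\int(\rho-\rho_N)_+\,d\xi+\int(\rho_N-\rho)\,d\xi\to0 .
\]
This completes the proof. \qed

\small
\begin{thebibliography}{99}

\bibitem{AFNV} M. Adler, P. J. Forrester, T. Nagao and P. van Moerbeke, \emph{Classical skew orthogonal polynomials and random matrices}, J. Stat. Phys. \textbf{99} (2000), 141--170.

\bibitem{AN} G. Akemann and T. Nagao, \emph{Random matrix theory for the Hermitian Wilson Dirac operator and the chGUE--GUE transition}, J. High Energy Phys. \textbf{2011} (2011), no. 10, 060.

\bibitem{BS} A. Borodin and C. D. Sinclair, \emph{The Ginibre ensemble of real random matrices and its scaling limits}, Comm. Math. Phys. \textbf{291} (2009), 177--224.

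\bibitem{BD} J. Breuer and M. Duits, \emph{The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles}, Adv. Math. \textbf{265} (2014), 441--484.

\bibitem{BN} S.-S. Byun and K. Noda, \emph{Real eigenvalues of asymmetric Wishart matrices: expected number, global density and integrable structure}, arXiv:2503.14942.

\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. \textbf{7} (1994), 247--267.

\bibitem{FR} J. Feinberg and R. Riser, \emph{Pseudo-hermitian random matrix theory: a review}, J. Phys. Conf. Ser. \textbf{2038} (2021), 012009.

\bibitem{FN07} P. J. Forrester and T. Nagao, \emph{Eigenvalue statistics of the real Ginibre ensemble}, Phys. Rev. Lett. \textbf{99} (2007), 050603.

\bibitem{FN08} P. J. Forrester and T. Nagao, \emph{Skew orthogonal polynomials and the partly symmetric real Ginibre ensemble}, J. Phys. A \textbf{41} (2008), 375003.

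\bibitem{Jo} K. Johansson, \emph{Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices}, Comm. Math. Phys. \textbf{215} (2001), 683--705.

\bibitem{KPTTZ} E. Kanzieper, M. Poplavskyi, C. Timm, R. Tribe and O. Zaboronski, \emph{What is the probability that a large random matrix has no real eigenvalues?}, Ann. Appl. Probab. \textbf{26} (2016), 2733--2753.

\bibitem{Ki} M. Kieburg, \emph{Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT}, J. Phys. A \textbf{45} (2012), 205203.

\bibitem{KVZ12} M. Kieburg, J. J. M. Verbaarschot and S. Zafeiropoulos, \emph{Eigenvalue density of the non-Hermitian Wilson Dirac operator}, Phys. Rev. Lett. \textbf{108} (2012), 022001.

\bibitem{KVZ13} M. Kieburg, J. J. M. Verbaarschot and S. Zafeiropoulos, \emph{Spectral properties of the Wilson-Dirac operator and random matrix theory}, Phys. Rev. D \textbf{88} (2013), 094502.

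\bibitem{MP} V. A. Marchenko and L. A. Pastur, \emph{Distribution of eigenvalues in certain sets of random matrices}, Mat. Sb. (N.S.) \textbf{72} (1967), 507--536.

\bibitem{Wi} H. Widom, \emph{On the relation between orthogonal, symplectic and unitary matrix ensembles}, J. Stat. Phys. \textbf{94} (1999), 347--363.

\bibitem{XKLOS} Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki and R. Shindou, \emph{Level statistics of real eigenvalues in non-Hermitian systems}, Phys. Rev. Research \textbf{4} (2022), 043196.

\end{thebibliography}

\end{document}
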